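\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{Int}}

\title{Large deviations for the 3D dimer model\\ via fractional matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2023, Chandgotia, Sheffield and Wolfram proved two large deviation principles for the flow of a uniformly random domino tiling of a region in $\R^3$, one with soft and one with hard boundary conditions. We give a short proof of both. We do all of the gluing with fractional matchings, which can be averaged, and round to a tiling only at the end. The geometry is then confined to a single patching theorem, which follows from Hoffman's circulation theorem and the isoperimetric inequality. The proof uses no Gibbs measures, no strict concavity and no explicit construction of tilings. In a final section, on which the large deviation principles do not depend, we also recover the strict concavity of the entropy and the uniqueness of the limit shape.
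\end{abstract}

\section{Introduction}

\subsection{Overview}

A \emph{dimer tiling} is a matching in the cubic lattice, or equivalently a collection of non-overlapping $2\times1\times1$ dominoes. Each domino carries a unit of current from its even cube to its odd cube. Cohn, Kenyon and Propp \cite{CKP} determined how many planar tilings have a given macroscopic profile. Chandgotia, Sheffield and Wolfram \cite{CSW} did the same in three dimensions, where the profile is a divergence-free vector field.

Much of the work in \cite{CSW} goes into building tilings that agree exactly with prescribed pieces. A large deviation principle needs less. Altering a small proportion of the dominoes has little effect on either the flow or the entropy. So it is enough to find a \emph{fractional} matching that gives weight close to $1$ to most of the prescribed dominoes, and that is a problem about linear inequalities.

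\subsection{Three-dimensional setup}\label{sec:setup}

Throughout, $R\subset\R^3$ is compact, is the closure of a connected open set, and has piecewise smooth boundary. Its interior $R^\circ$ is then connected. We use piecewise smoothness only through two consequences:
\begin{itemize}
\item[(R1)] the $t$-neighborhood of $\partial R$ has volume $O(t)$;
\item[(R2)] away from a compact set $Z\subset\partial R$ of zero area, $R$ is locally the region on one side of a Lipschitz graph.
\end{itemize}

\textbf{Tilings.} We identify a vertex of $\frac1n\Z^3$ with the closed cube of side $1/n$ centered there. An edge $e$ is directed from its even end $e^-$ to its odd end $e^+$, and $\vec e$ is the unit vector in this direction. For a tiling $\tau$, let $\tau_e\in\{0,1\}$ indicate whether $e\in\tau$. The \emph{free-boundary tilings} $T_n(R)$ are the tilings at scale $n$ that cover $R$ and all of whose dominoes meet $R$.

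The \emph{tiling flow} $f_\tau$ is the vector measure equal to $2n^{-2}(\tau_e-\frac16)\,\vec e$ times length on each edge $e$ with a covered endpoint. For signed measures we use the norm
\[
\|\mu\|=\sup\Big\{\int\phi\,d\mu:\ |\phi|\le1,\ \operatorname{Lip}(\phi)\le1\Big\},
\]
summed over coordinates in the case of vector measures. This is the dual form \cite{PRT} of the Wasserstein distance used in \cite{CSW}. It metrizes weak convergence for measures with uniformly bounded mass and support. We identify a vector field with the measure having that density.

\textbf{Asymptotic flows and boundary values.} Let $\Oc=\{s\in\R^3:|s|_1\le1\}$, and let $\mathcal E$ be the union of the twelve closed edges of this octahedron. The \emph{asymptotic flows} $AF(R)$ are the measurable fields $g:R\to\Oc$ that are divergence-free in $R^\circ$ as distributions. The \emph{boundary value} of $g$ is its weak normal trace $T(g)$, the measure on $\partial R$ defined by
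\[
\int\phi\,dT(g)=\int_R g\cdot\nabla\phi\,dx,\qquad\phi\in C^1(\R^3).
\]
For smooth $g$ this is the outward flux. (In \cite{CSW} the same trace is reached from the smooth case by approximation.) The set $AF(R,b)=\{g\in AF(R):T(g)=b\}$ is convex and weakly compact. We always assume that it is nonempty.

If $\tau$ covers $R$, its boundary value $T(f_\tau)$ has an atom wherever an edge $e$ crosses $\partial R$. The mass of the atom is $2n^{-2}(\tau_e-\frac16)$ if $e$ leaves $R$, and the negative of this if $e$ enters $R$. As in \cite{CSW}, we count at most one net crossing per edge. Counting repeated crossings separately would change $T(f_\tau)$ by $O(1/n)$ in norm and would not affect the proofs.

We call $b$ \emph{extendable outside} if some $g\in AF(R,b)$ extends to a divergence-free $\Oc$-valued field on a neighborhood of $R$. Every element of $AF(R,b)$ then has such an extension, because the difference of two of them, extended by zero, is divergence-free in $\R^3$. The pair $(R,b)$ is \emph{flexible} if each point of $R^\circ$ has a neighborhood on which some $g\in AF(R,b)$ takes values in a compact subset of $\Int\Oc$. It is \emph{semi-flexible} if each point has a neighborhood on which some $g\in AF(R,b)$ avoids $\mathcal E$.

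\textbf{Entropy.} ``Invariant'' and ``ergodic'' always refer to even translations. An invariant probability measure $\mu$ on tilings of all of $\Z^3$ has a \emph{mean current} $s(\mu)\in\Oc$, the expected direction of the domino at the origin. It also has a \emph{specific entropy} $h(\mu)$, its limiting Shannon entropy per vertex in large boxes. Set
\[
\ent(s)=\max\{h(\mu):s(\mu)=s\},\qquad \Ent(g)=\frac1{\Vol(R)}\int_R\ent(g(x))\,dx.
\]
The function $h$ is upper semicontinuous and affine, and $h(\mu)$ is the average of $h$ over the ergodic components of $\mu$ \cite[Chapter 15]{Geo}. By compactness, $\ent$ is therefore well defined, upper semicontinuous and concave. Its values lie in $[0,\log6]$.

\subsection{Main results and methods}

Let $v_n=n^3\Vol(R)$ and $C_b=\sup_{AF(R,b)}\Ent$. Define $I_b=C_b-\Ent$ on $AF(R,b)$ and $I_b=\infty$ elsewhere. We say that laws $\rho_n$ on flows \emph{satisfy the LDP} if $I_b$ has compact sublevel sets and, for every Borel set $A$,
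\[
-\inf_{A^\circ}I_b\le\liminf_{n\to\infty}v_n^{-1}\log\rho_n(A)\le\limsup_{n\to\infty}v_n^{-1}\log\rho_n(A)\le-\inf_{\overline A}I_b.
\]
The next two statements are the main theorems of \cite[Sections 8.1 and 8.2]{CSW}.

\begin{thm}[Soft boundary LDP]\label{thm:soft}
Suppose that $b$ is extendable outside. There is a sequence $\theta_n^*\to0$ with the following property. Let $\theta_n\to0$ with $\theta_n\ge\theta_n^*$, and let $\tau$ be uniform on $\{\tau\in T_n(R):\|T(f_\tau)-b\|<\theta_n\}$. Then the laws of $f_\tau$ satisfy the LDP.
\end{thm}

\begin{thm}[Hard boundary LDP]\label{thm:hard}
Suppose that $(R,b)$ is flexible. Let $R_n\supset R$ be unions of scale $n$ cubes that converge to $R$ in Hausdorff distance and have tilings $\sigma_n$ with $\|T(f_{\sigma_n})-b\|\to0$. Let $\tau$ be a uniform tiling of $R_n$. Then the laws of $f_\tau$ satisfy the LDP.
\end{thm}

Theorem~\ref{thm:hard} omits the extendability hypothesis made in \cite{CSW}. We also recover the limit shape theorem of that paper.

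\begin{cor}[Limit shape]\label{cor:shape}
If $(R,b)$ is semi-flexible, then $\Ent$ has a unique maximizer $f_{\max}$ in $AF(R,b)$. If also the hypotheses of either theorem hold, then for each $\epsilon>0$ the probability that $\|f_\tau-f_{\max}\|\ge\epsilon$ decays exponentially in $n^3$.
\end{cor}

The table compares the two proofs of the large deviation principles.

\begin{center}\small
\begin{tabular}{|p{3.4cm}|p{6cm}|p{5cm}|}
\hline
Task & In \cite{CSW} & Here\\
\hline
Approximate a flow & Tetrahedral mesh and the ``shining light'' construction & A formula for a fractional matching (Lemma~\ref{lem:disc})\\
\hline
Glue, in a cube or along a hard boundary & Two patching theorems, using minimal surfaces and test tilings & One inequality for cuts (Theorem~\ref{thm:patch})\\
\hline
Realize $\ent(s)$ locally & Ergodic Gibbs measures, obtained from strict concavity & Striped flows (Proposition~\ref{prop:local})\\
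\hline
Control boundary values & Approximation on surface patches & Summation by parts (Lemma~\ref{lem:trace})\\
\hline
\end{tabular}
\end{center}

\subsection{Earlier work}

We use no result of \cite{CSW}, but we keep several of its ideas. These are the use of cuts and isoperimetry for patching, the block form of the lower bound, and the coarse-graining proof of the upper bound. Section~\ref{sec:strict} condenses its chain swapping argument, which descends from \cite{She}.

The closest later work is by Kenyon and Wolfram \cite{KW}. They simplify patching and discretization for a different model, in which every vertex is covered $N$ times and $N\to\infty$, so that configurations are essentially fractional matchings. The point here is that the same convexity can be used when $N=1$.

Rounding of fractional flows and matchings is central in \cite{MU,BKS}. Compactness of rescaled cuts in $BV$ is used for first passage percolation in \cite{CT}, and a local rate function for lattice flows is defined on the unit cube in \cite{DT}. Lemma~\ref{lem:BV} is a case of the Gauss--Green theory of \cite{Anz}, and the last step of our patching proof is a density estimate in the style of De Giorgi. Our striped flows are the analog of the ``washboard'' surfaces of \cite{She}.

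\subsection{Outline of paper}

Section~\ref{sec:prelim} introduces fractional matchings and relates them to asymptotic flows. Section~\ref{sec:patch} proves the patching theorem. Section~\ref{sec:ldp} completes the proofs of Theorems~\ref{thm:soft} and~\ref{thm:hard}. Section~\ref{sec:strict} is needed only for Corollary~\ref{cor:shape}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional matchings}

A \emph{fractional matching} is a function $p\ge0$ on edges whose \emph{vertex sums} $\sum_{e\ni x}p_e$ are at most $1$. It is \emph{perfect at $x$} if the sum at $x$ equals $1$. An edge is \emph{in} a set $K$ if both of its endpoints are. For a set of edges $S$, we write $p(S)=\sum_{e\in S}p_e$, and $S\cap K$ for the edges of $S$ in $K$.

Let $F(p)$ be the $\Oc$-valued field equal to $\sum_{e\ni x}p_e\,\vec e$ on the cube of each vertex $x$. For a tiling, $F(\tau)$ labels each domino with its direction.

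For a function $\psi$ on vertices, put $d\psi(e)=\psi(e^+)-\psi(e^-)$ and $\bar\psi(e)=\frac12(\psi(e^+)+\psi(e^-))$. If $\psi$ has finite support, and $p$ and $q$ have the same vertex sums on that support, then
\begin{equation}\label{eq:parts}
\sum_e(p_e-q_e)\,d\psi(e)=0.
\end{equation}
We need two classical theorems, for which see \cite[Chapters 11 and 18]{Sch}.

\begin{thm}[Birkhoff]\label{thm:birkhoff}
On a finite bipartite graph, a fractional matching that is perfect on a vertex set $V$ is a convex combination of matchings that cover $V$.
\end{thm}

In a finite directed graph, suppose that no edge leaves the vertex set $U$. The set $S$ of edges entering $U$ is then called a \emph{directed cut}.

\begin{thm}[Hoffman]\label{thm:hoffman}
Let $\ell$ be a real function on the edges of a finite directed graph. There is a circulation $w\ge\ell$ if and only if $\ell(S)\le0$ for every directed cut $S$.
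\end{thm}

\subsection{Boundary values}

A \emph{cutoff} is a function $\chi\in C_c^\infty(R^\circ)$ with $0\le\chi\le1$. By (R1), there is a constant $C_R$ such that for every compact $K\subset R^\circ$ some cutoff satisfies
\begin{equation}\label{eq:cutoff}
\chi=1\text{ on }K,\qquad\int|\nabla\chi|\le C_R.
\end{equation}
For $g\in AF(R)$ we have $\int\chi\,g\cdot\nabla\phi=-\int\phi\,g\cdot\nabla\chi$. Letting $K$ exhaust $R^\circ$ confirms that $T(g)$ is a finite measure on $\partial R$.

\begin{lemma}\label{lem:trace}
Let $\tau_n$ be tilings at scale $n$ that cover $R$ and lie within distance $o(1)$ of $R$.
\begin{enumerate}
\item We have $\|f_{\tau_n}-F(\tau_n)\|\to0$.
\item Every subsequence has a further subsequence along which $F(\tau_n)\to g$ for some $g\in AF(R)$. Along any such subsequence, $\|T(f_{\tau_n})-T(g)\|\to0$.
\item If $\tau_n$ and $\sigma_n$ tile the same region and $F(\tau_n)\to g$, $F(\sigma_n)\to g'$, then $T(g)=T(g')$.
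\end{enumerate}
\end{lemma}

\begin{proof}
The six terms $-\frac16\vec e$ at an even vertex sum to zero. So $f_{\tau_n}$ and $F(\tau_n)$ differ by moving mass a distance $O(1/n)$, apart from mass $o(1)$ near $\partial R$. This gives (1).

The fields $F(\tau_n)$ are $\Oc$-valued, so they have weak limit points, and these are $\Oc$-valued and vanish off $R$. Fix $\phi\in C^2(\R^3)$. The flow $(\tau_n)_e-\frac16$ has zero divergence at each vertex of $R$. Multiply this divergence by $\phi$ and sum over those vertices. Since only $O(n^2)$ edges meet $\partial R$, we get
\[
\int\phi\,dT(f_{\tau_n})=\frac2{n^2}\sum_{e\text{ in }R}\big((\tau_n)_e-\tfrac16\big)\,d\phi(e)+O(1/n)=\int_RF(\tau_n)\cdot\nabla\phi+O(1/n).
\]
Taking $\phi$ supported in $R^\circ$ shows that each limit point $g$ is divergence-free. Taking general $\phi$ shows that $T(f_{\tau_n})\to T(g)$ on smooth functions. The measures $T(f_{\tau_n})$ have bounded mass, so they converge in norm. This gives (2).

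Finally, \eqref{eq:parts} gives $\int(F(\tau_n)-F(\sigma_n))\cdot\nabla\phi=O(1/n)$, and (3) follows.
\end{proof}

\subsection{Discretizing a flow}

Let $q_n$ be fractional matchings at scale $n$, and let $\Omega$ be a bounded open set. The sequence is \emph{locally perfect} in $\Omega$ if, for each compact $K\subset\Omega$, it is eventually perfect at all vertices of $K$. It is \emph{locally positive} if, for each such $K$, there is $c>0$ such that eventually $q_n\ge c$ on the edges in $K$.

\begin{lemma}\label{lem:disc}
Let $g:\Omega\to\Oc$ be measurable and divergence-free. There is a locally perfect sequence $q_n$ with $F(q_n)\to g$ in $L^1(\Omega)$. If $|g|_1$ is bounded away from $1$ on each compact subset of $\Omega$, then $q_n$ is also locally positive.
\end{lemma}

\begin{proof}
Extend $g$ by zero, mollify it at radius $n^{-1/2}$, and multiply by $1-n^{-1/4}$. The result $G=(G_1,G_2,G_3)$ has Lipschitz constant $O(n^{1/2})$ and satisfies $|G|_1\le1-n^{-1/4}$. It is divergence-free at distance more than $n^{-1/2}$ from $\Omega^c$. The functions $\alpha_i=|G_i|+\frac13(1-|G|_1)$ sum to $1$.

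A \emph{cell} is a cube of side $1/n$ whose corners are lattice points. Let $e$ be parallel to the $i$th axis. Let $a_e$ be the average of $\alpha_i$ over the centers of the four cells containing $e$. Let $b_e$ be the average of $G\cdot\vec e$ over the square separating the cubes of $e^-$ and $e^+$. Put
\[
q_n(e)=\tfrac12(a_e+b_e)
\]
if $e$ is at distance more than $2n^{-1/2}$ from $\Omega^c$, and $q_n(e)=0$ otherwise.

Each of the eight cells at a vertex $x$ contains exactly one edge at $x$ along each axis. Hence $\sum_{e\ni x}a_e=8/4=2$. At the endpoints of the retained edges, the divergence theorem gives $\sum_{e\ni x}b_e=0$. Moreover, evaluating $G$ at either endpoint of $e$,
\[
\tfrac12(a_e+b_e)=(G\cdot\vec e)_++\tfrac16(1-|G|_1)+O(n^{-1/2}),
\]
which is positive for large $n$. So $q_n$ is a locally perfect sequence of fractional matchings. The last display also shows that $F(q_n)=G+O(n^{-1/2})$ on compact subsets of $\Omega$, and it gives the claim about positivity.
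\end{proof}

\section{Patching}\label{sec:patch}

The goal of this section is to show that one fractional matching can be changed so as to nearly dominate another, provided that the two have the same limiting boundary value.

\subsection{Statement of patching theorem and outline of proof}

\begin{thm}[Patching]\label{thm:patch}
Let $p_n$ and $q_n$ be locally perfect in $R^\circ$, with $q_n$ locally positive. Suppose that every weak limit point $z$ of $(F(p_n)-F(q_n))\one_R$ satisfies
\begin{equation}\label{eq:zero}
\int_Rz\cdot\nabla\phi=0\qquad\text{for all }\phi\in C^1(\R^3).
\end{equation}
Fix $\epsilon\in(0,1)$ and a compact set $K\subset R^\circ$. For large $n$, we can change $p_n$ on edges in $R^\circ$, keeping its vertex sums, to get a fractional matching $p_n'$ with $p'_n\ge(1-\epsilon)q_n$ on the edges in $K$. The same is true when $n$ runs through a subsequence.
\end{thm}

\begin{rem}
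No positivity is required of $p_n$. In particular $p_n$ may be a tiling, and this is how hard boundary conditions will enter.
\end{rem}

Let $\square=[0,1]^3$. The case $R=\square$, $z=0$ has the following uniform version.

\begin{cor}\label{cor:cube}
For all $c,\epsilon\in(0,\frac12)$ there is $\delta>0$ with the following property. Let $p,q$ be fractional matchings at a scale $L\ge1/\delta$ that are perfect at the vertices of $\square$. Suppose that $q\ge c$ on the edges in $\square$ and that $\|(F(p)-F(q))\one_\square\|<\delta$. Then we can change $p$ on edges in $\square^\circ$, keeping its vertex sums, to get a fractional matching $p'$ with $p'\ge(1-\epsilon)q$ on the edges in $[\epsilon,1-\epsilon]^3$.
\end{cor}

\begin{proof}
A sequence of counterexamples with $\delta\to0$ would contradict Theorem~\ref{thm:patch}.
\end{proof}

If the theorem fails, Hoffman's theorem provides an obstructing cut. We rule it out in three steps.
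\begin{enumerate}
\item The cut has area $O(n^2)$, so it has a scaling limit.
\item Because the boundary values agree, this limit is trivial, and one side of the cut has volume $o(n^3)$.
\item By the isoperimetric inequality, that side must have volume of order $n^3$.
\end{enumerate}

\subsection{Functions of bounded variation}

We use three standard facts about $BV$ \cite[Section 3.1]{AFP}. A bounded sequence of functions with locally bounded variation has an $L^1_{\rm loc}$-convergent subsequence. The variation is lower semicontinuous under this convergence. Every $u\in BV(R^\circ)$ is an $L^1$ limit of smooth functions $u_k$ on $R^\circ$ with $\int|\nabla u_k|\to|Du|(R^\circ)$.

\begin{lemma}\label{lem:BV}
Let $z\in L^\infty(R)$ satisfy \eqref{eq:zero}, and let $u\in BV(R^\circ)$ take values in $[0,1]$. For every cutoff $\chi$,
\[
\Big|\int u\,z\cdot\nabla\chi\Big|\le\|z\|_\infty\int_{R^\circ}(1-\chi)\,d|Du|.
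\]
\end{lemma}

\begin{proof}
We first note that a bounded $v\in W^{1,1}(R^\circ)$ is a $W^{1,1}$ limit of functions in $C^1(\R^3)$. Cover the set $Z$ of (R2) by finitely many balls whose radii $r_i$ have $\sum r_i^2$ small. Multiply $v$ by a Lipschitz function $\zeta$ with values in $[0,1]$ that vanishes on these balls, equals $1$ off the doubled balls, and has $\int|\nabla\zeta|=O(\sum r_i^2)$. This changes $v$ only slightly in $W^{1,1}$. The product vanishes near $Z$, so the usual local approximation at a Lipschitz boundary applies to it \cite[Section 4.2]{EG}.

Apply this to the functions $u_k$ above, truncated to $[0,1]$. We obtain $\phi_k\in C^1(\R^3)$ with $\phi_k\to u$ in $L^1(R)$ and $\int_R|\nabla\phi_k|\to|Du|(R^\circ)$. Using \eqref{eq:zero} for $\chi\phi_k$ and then for $\phi_k$,
\[
\int\phi_k\,z\cdot\nabla\chi=-\int\chi\,z\cdot\nabla\phi_k=\int_R(1-\chi)\,z\cdot\nabla\phi_k.
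\]
Lower semicontinuity gives $\liminf\int\chi|\nabla\phi_k|\ge\int\chi\,d|Du|$. Therefore $\limsup\int_R(1-\chi)|\nabla\phi_k|\le\int(1-\chi)\,d|Du|$, and the lemma follows.
\end{proof}

\subsection{Proof of the patching theorem}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
Suppose that the conclusion fails for infinitely many $n$. We restrict to these and drop $n$ from the notation. Consider the graph of edges in $R^\circ$, directed from even to odd. Its circulations are exactly the edge functions with zero vertex sums, so no circulation satisfies $w\ge(1-\epsilon)q\one_K-p$. By Theorem~\ref{thm:hoffman}, there is a directed cut $S$, entering a vertex set $U$, with
\begin{equation}\label{eq:bad}
p(S)<(1-\epsilon)\,q(S\cap K).
\end{equation}
Put $u=\one_U$, so that $du=\one_S$ on this graph. We also regard $u$ as a function that is constant on lattice cubes.

Let $\chi$ be any function on vertices with $\one_K\le\chi\le1$ that vanishes off a fixed compact subset of $R^\circ$. Apply \eqref{eq:parts} to $\chi u$, using $d(\chi u)=\bar\chi\,du+\bar u\,d\chi$. For large $n$ this gives
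\begin{equation}\label{eq:id}
\sum_{e\in S}\bar\chi(e)(q_e-p_e)=\Delta(\chi),\qquad\text{where}\quad\Delta(\chi)=\sum_e\bar u(e)(p_e-q_e)\,d\chi(e).
\end{equation}
By \eqref{eq:bad} we have $\sum_S\bar\chi p\le(1-\epsilon)\sum_S\bar\chi q$. This yields the inequality behind all three steps:
\begin{equation}\label{eq:main}
\epsilon\sum_{e\in S}\bar\chi(e)\,q_e\le\Delta(\chi).
\end{equation}
When $\chi$ is a fixed smooth cutoff, Taylor expansion at the two ends of each edge gives
\begin{equation}\label{eq:taylor}
\Delta(\chi)=\frac{n^2}2\int u\,(F(p)-F(q))\cdot\nabla\chi+O(n).
\end{equation}

\emph{Step 1: the cut has a scaling limit.} Let $K'\subset R^\circ$ be any compact set containing $K$, and choose $\chi$ for $K'$ as in \eqref{eq:cutoff}. By \eqref{eq:taylor}, $|\Delta(\chi)|\le(C_R+o(1))n^2$. So \eqref{eq:bad} and \eqref{eq:main} give $p(S)\le(C_R/\epsilon+o(1))n^2$.

The identities \eqref{eq:id} and \eqref{eq:taylor} also hold with $q$ replaced by the constant $\frac16$. They give
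\[
\tfrac16|S\cap K'|\le p(S)+(C_R+o(1))n^2.
\]
Thus $\limsup n^{-2}|S\cap K'|$ is bounded independently of $K'$. Each edge of $S$ contributes $n^{-2}$ to the variation of $u$. Along a subsequence, $u$ therefore converges in $L^1_{\rm loc}(R^\circ)$ to a $\{0,1\}$-valued function $u_\infty\in BV(R^\circ)$. We may also assume that $(F(p)-F(q))\one_R$ converges weakly to a field $z$, with $\|z\|_\infty\le2$.

\emph{Step 2: the limit is trivial.} For any cutoff $\chi$ equal to $1$ on $K'$, \eqref{eq:main}, \eqref{eq:taylor} and Lemma~\ref{lem:BV} give
\[
\limsup_n\ \epsilon n^{-2}q(S\cap K')\le\frac12\int u_\infty\,z\cdot\nabla\chi\le\int_{R^\circ}(1-\chi)\,d|Du_\infty|.
\]
The right side tends to zero as the set where $\chi=1$ exhausts $R^\circ$. Since $q$ is locally positive, $|S\cap K'|=o(n^2)$ for every $K'$. Hence $Du_\infty=0$, and $u_\infty$ is constant because $R^\circ$ is connected.

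Let $W=U$ if $u_\infty=0$, and let $W$ be the complement of $U$ if $u_\infty=1$. Then $W$ has $o(n^3)$ vertices in each compact subset of $R^\circ$. By \eqref{eq:parts}, replacing $u$ with $u-1$ does not change $\Delta(\chi)$. So in either case
\begin{equation}\label{eq:W}
\Delta(\chi)\le\sum_e\overline{\one_W}(e)\,|d\chi(e)|.
\end{equation}

\emph{Step 3: the small side is large.} Let $\alpha=\frac12\operatorname{dist}(K,\partial R)$. For large $n$ we have $q\ge c>0$ on the closed $\alpha$-neighborhood of $K$. For $j\le\alpha n$, let $K_j$ be the set of vertices within $j$ lattice steps of a vertex in $K$, and put $m_j=|W\cap K_j|$. By \eqref{eq:bad}, $S\cap K$ is nonempty. Every edge of $S$ has an endpoint in $W$, so $m_0\ge1$.

Take $\chi=\one_{K_j}$ with $1\le j\le\alpha n-1$. An edge with $d\chi\ne0$ has both endpoints in $K_{j+1}\setminus K_{j-1}$. Thus \eqref{eq:main} and \eqref{eq:W} give
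\[
\epsilon c\,|S\cap K_j|\le6(m_{j+1}-m_{j-1}).
\]
An edge with exactly one endpoint in $W\cap K_j$ either belongs to $S\cap K_j$ or has an endpoint in $W\cap(K_j\setminus K_{j-1})$. The isoperimetric inequality in $\Z^3$ says that there are at least $m_j^{2/3}$ such edges. Therefore
\[
m_{j+1}-m_{j-1}\ge c'm_j^{2/3}\ge c'm_{j-1}^{2/3},
\]
where $c'>0$ depends only on $\epsilon c$. Since $m_{j-1}\ge1$, it follows that $m_{j+1}^{1/3}-m_{j-1}^{1/3}\ge(1+c')^{1/3}-1$. So $m_{\lfloor\alpha n\rfloor}$ is at least a constant times $n^3$, which contradicts Step 2.
\end{proof}

\section{Large deviation principles}\label{sec:ldp}

We first prove a lower bound in terms of a local entropy defined by counting. We then compare this quantity with $\ent$ and prove the matching upper bound. Two settings are treated together.
\begin{itemize}
\item[(F)] $\mathcal T_n=T_n(R)$, and $g\in AF(R)$ extends to a divergence-free $\Oc$-valued field near $R$.
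\item[(H)] The hypotheses of Theorem~\ref{thm:hard} hold, $\mathcal T_n$ is the set of tilings of $R_n$, and $g\in AF(R,b)$.
\end{itemize}
Put
\[
N_n(g,\delta)=\#\{\tau\in\mathcal T_n:\|F(\tau)-g\|<\delta\},\qquad\Sigma(g)=\inf_{\delta>0}\liminf_{n\to\infty}n^{-3}\log N_n(g,\delta).
\]
A ball around $g$ contains a ball around each of its points, so $\Sigma$ is upper semicontinuous. For $s\in\Oc$, let $\ent_*(s)$ be the value of $\Sigma$ at the constant flow $s$, in setting (F) with $R=\square$. The function $\ent_*$ is upper semicontinuous, with values in $\{-\infty\}\cup[0,\log6]$.

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
In both settings, $\Sigma(g)\ge\int_R\ent_*(g(x))\,dx$.
\end{prop}

\begin{proof}
We may assume that $\ent_*(g)\ge0$ almost everywhere. Fix $\epsilon\in(0,\frac12)$ and a compact set $K\subset R^\circ$ with $\Vol(R\setminus K^\circ)<\epsilon$. Constants $C$ below depend only on $R$.

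In setting (F), call a fractional matching \emph{admissible} if it is perfect at each vertex whose cube meets $R$, and vanishes on edges with no such endpoint. In setting (H), call it admissible if it is perfect on $R_n$ and vanishes on edges not in $R_n$. By Theorem~\ref{thm:birkhoff}, every admissible fractional matching is a convex combination of elements of $\mathcal T_n$.

\emph{Step 1: a background matching.} Let $q_n$ be the discretization of $g$ given by Lemma~\ref{lem:disc}, applied in setting (F) to the extension of $g$. We choose a second sequence $r_n$ that is locally perfect and locally positive in $R^\circ$.

In setting (F), take $r_n\equiv\frac16$. In setting (H), cover $R^\circ$ by countably many of the neighborhoods in the definition of flexibility, and average the corresponding flows with positive weights. This gives $g^*\in AF(R,b)$ with $|g^*|_1$ bounded away from $1$ on compact subsets of $R^\circ$. Let $r_n$ be its discretization.

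Put $w_n=(1-\epsilon)q_n+\epsilon r_n$. For large $n$ there is an admissible $p_n$ with
\[
p_n\ge(1-\epsilon)w_n\quad\text{on the edges in }K.
\]
In setting (F), we simply restrict $w_n$ to the allowed edges. In setting (H), we apply Theorem~\ref{thm:patch} to $\sigma_n$ and $w_n$. Condition \eqref{eq:zero} holds there because $F(w_n)$ converges to an element of $AF(R,b)$, and all limit points of $F(\sigma_n)$ lie in $AF(R,b)$ by Lemma~\ref{lem:trace}.

\emph{Step 2: blocks.} Choose $c\in(0,\frac12)$ such that $\epsilon r_n\ge c$ on $K$ for large $n$. Let $\delta\le\epsilon$ be given by Corollary~\ref{cor:cube}. Divide space into cubes of side $\kappa<1$. Let $E$ be the set of points $x$ whose cube $Q$ lies in $K$ and satisfies
\[
\kappa^{-3}\int_Q|g(y)-g(x)|_1\,dy<\delta/3.
\]
By the Lebesgue differentiation theorem, we can fix $\kappa$ so that $\Vol(R\setminus E)<\epsilon$.

Keep the cubes $Q$ with $\Vol(Q\cap E)>0$. For each of them, pick a value $s_Q$ of $g$ on $Q\cap E$ such that $\ent_*(s_Q)$ is at least the average of $\ent_*(g)$ over $Q\cap E$. Then
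\begin{equation}\label{eq:riemann}
\sum_Q\kappa^3\ent_*(s_Q)\ge\int_R\ent_*(g)-\epsilon\log6.
\end{equation}
Inside $Q^\circ$ choose a \emph{block}: a cube of side $L/n$, with $L=\kappa n-O(1)$ an integer, whose lowest corner is an even vertex. Rescaling identifies the block with $\square$ at scale $L$. Let $\mathcal A_Q$ be the set of $\omega_Q\in T_L(\square)$ with $\|F(\omega_Q)-s_Q\one_\square\|<\delta/3$. By the definition of $\ent_*$,
\begin{equation}\label{eq:many}
\liminf_n n^{-3}\log|\mathcal A_Q|\ge\kappa^3\ent_*(s_Q).
\end{equation}
Since $F(q_n)\to g$ in $L^1(R)$, for large $n$ every $\omega_Q\in\mathcal A_Q$ satisfies, in the rescaled block,
\begin{equation}\label{eq:close}
\|(F(\omega_Q)-F(q_n))\one_\square\|<\delta.
\end{equation}

\emph{Step 3: patching and rounding.} Take any $\omega=(\omega_Q)\in\prod_Q\mathcal A_Q$. In each block, apply Corollary~\ref{cor:cube} with $p=w_n$ and $q=(1-\epsilon)\omega_Q+\epsilon r_n$. This changes $w_n$ inside the blocks into some $w'$ with the same vertex sums. On the \emph{core} $[\epsilon,1-\epsilon]^3$ of each block we have $w'\ge(1-\epsilon)^2\omega_Q$. The function
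\[
p'=p_n+(1-\epsilon)(w'-w_n)
\]
is at least $(1-\epsilon)w'$ in $K$, equals $p_n$ elsewhere, and has the vertex sums of $p_n$. It is therefore admissible, and it gives weight at least $(1-\epsilon)^3$ to each domino of $\omega$ in a core.

Since $p'$ is a convex combination of elements of $\mathcal T_n$, some $\tau^\omega\in\mathcal T_n$ contains at least a proportion $(1-\epsilon)^3$ of these dominoes. Thus $\tau^\omega$ and $\omega$ assign the same direction to all but $C\epsilon n^3$ vertices of the blocks.

\emph{Step 4: counting.} The directions at the block vertices determine $\omega$. So each tiling has at most
\[
\sum_{k\le C\epsilon n^3}\binom{\lceil Cn^3\rceil}{k}6^k\le e^{\beta(\epsilon)n^3}
\]
preimages under $\omega\mapsto\tau^\omega$, where $\beta(\epsilon)\to0$ as $\epsilon\to0$.

The blocks fill $R$ up to volume $\epsilon+o(1)$. A test function for $\|\cdot\|$ remains one when it is rescaled from a block to $\square$. Summing \eqref{eq:close} over the blocks, weighted by their volumes, we therefore get $\|F(\tau^\omega)-g\|<C\epsilon$ for large $n$. By \eqref{eq:riemann} and \eqref{eq:many},
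\[
\liminf_n n^{-3}\log N_n(g,C\epsilon)\ge\int_R\ent_*(g)-\epsilon\log6-\beta(\epsilon).
\]
Now let $\epsilon\to0$.
\end{proof}

\subsection{The local entropy}

\begin{prop}\label{prop:local}
We have $\ent_*\ge\ent$ on $\Oc$.
\end{prop}

\begin{proof}
We first show that $\ent_*$ is concave. Let $s=\lambda s_1+(1-\lambda)s_0$ with $s_0,s_1\in\Oc$ and $0<\lambda<1$. Choose a unit vector $\xi$ orthogonal to $s_1-s_0$. Define $g_k(x)=s_1$ if the fractional part of $k\,\xi\cdot x$ is less than $\lambda$, and $g_k(x)=s_0$ otherwise. These striped fields are divergence-free in $\R^3$ and converge weakly to $s$. Upper semicontinuity of $\Sigma$ and Proposition~\ref{prop:lower}, both on $\square$, give
\[
\ent_*(s)\ge\limsup_k\Sigma(g_k\one_\square)\ge\lambda\ent_*(s_1)+(1-\lambda)\ent_*(s_0).
\]

Next let $\nu$ be ergodic with mean current $s$. Take the dominoes of a sample that cover $\{0,\dots,L\}^3$ and rescale them to get a random $\omega\in T_L(\square)$. By the ergodic theorem, $F(\omega)\to s\one_\square$ in probability. Condition on whether $\|F(\omega)-s\one_\square\|<\delta$. The Shannon entropy of $\omega$ then satisfies
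\[
H(\omega)\le\log2+\log N_L(s\one_\square,\delta)+o(1)\log|T_L(\square)|.
\]
Since $|T_L(\square)|\le6^{(L+1)^3}$, it follows that $h(\nu)\le\ent_*(s)$.

Finally, let $\mu=\int\nu\,dw(\nu)$ be the ergodic decomposition of any invariant measure. Jensen's inequality gives
\[
h(\mu)=\int h(\nu)\,dw\le\int\ent_*(s(\nu))\,dw\le\ent_*(s(\mu)).\qedhere
\]
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
For either choice of $\mathcal T_n$ and every $g\in AF(R)$,
\[
\inf_{\delta>0}\limsup_{n\to\infty}n^{-3}\log N_n(g,\delta)\le\int_R\ent(g(x))\,dx.
\]
\end{prop}

\begin{proof}
We may assume that the left side is finite. Choose a subsequence of $n$ and radii $\delta_n\to0$ along which $n^{-3}\log N_n(g,\delta_n)$ converges to at least this value. Let $\tau$ be uniform among the tilings counted. It is determined by the values of $F(\tau)$ at the vertices, each of which has at most seven possibilities.

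Fix a grid of cubes of side $\kappa$, and let $Q\subset R^\circ$ be one of them. Let $\mu_n$ be the law of $\tau$ as seen from a uniformly random even vertex of $Q$, rescaled to $\Z^3$. Along a further subsequence, $\mu_n$ converges to an invariant measure $\mu$ on tilings of $\Z^3$. Since $F(\tau)\to g$, the mean current of $\mu$ is the average $g_Q$ of $g$ over $Q$.

Fix an even integer $L$, and let $H_L(\cdot)$ denote the Shannon entropy of the directions in $\{0,\dots,L-1\}^3$. Partition the lattice into translates of this box, and average over all even offsets of the partition. Subadditivity and concavity of entropy give
\[
H(F(\tau)|_Q)\le\kappa^3n^3L^{-3}H_L(\mu_n)+O(Ln^2).
\]
Letting $n\to\infty$ and then $L\to\infty$, we get $\limsup n^{-3}H(F(\tau)|_Q)\le\kappa^3h(\mu)\le\kappa^3\ent(g_Q)$.

The vertices outside the cubes $Q\subset R^\circ$ contribute entropy at most $(O(\kappa)+o(1))n^3$. So the left side of the proposition is at most $\sum_Q\kappa^3\ent(g_Q)+O(\kappa)$. As $\kappa\to0$, the averages $g_Q$ converge to $g$ almost everywhere. Since $\ent$ is bounded and upper semicontinuous, the reverse Fatou lemma completes the proof.
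\end{proof}

\subsection{Proof of the large deviation principles}

\begin{proof}[Proof of Theorems~\ref{thm:soft} and~\ref{thm:hard}]
Let $\mathcal A_n$ be the set from which $\tau$ is sampled. We claim the following.
\begin{itemize}
\item[(a)] If $\tau_n\in\mathcal A_n$ along a subsequence, then $f_{\tau_n}$ has a limit point in $AF(R,b)$.
\item[(b)] For each $g\in AF(R,b)$, both the $\liminf$ and the $\limsup$ in $n$ of
\[
v_n^{-1}\log\#\{\tau\in\mathcal A_n:\|f_\tau-g\|<\delta\}
\]
tend to $\Ent(g)$ as $\delta\to0$.
\end{itemize}
Lemma~\ref{lem:trace} gives (a), and it lets us replace $f_\tau$ by $F(\tau)$ in (b). The upper bound in (b) is Proposition~\ref{prop:upper}. In the hard case, the lower bound follows from Propositions~\ref{prop:lower} and~\ref{prop:local}.

In the soft case we must choose the thresholds. Take $g_1,g_2,\dots\in AF(R,b)$ such that the pairs $(g_j,\Ent(g_j))$ are dense in the graph of $\Ent$ over $AF(R,b)$. By the same two propositions, for each $j$ there are radii $\delta_{j,n}\to0$ such that the sets
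\[
\mathcal B_{j,n}=\{\tau\in T_n(R):\|F(\tau)-g_j\|<\delta_{j,n}\}
\]
satisfy $\liminf_n v_n^{-1}\log|\mathcal B_{j,n}|\ge\Ent(g_j)$. By Lemma~\ref{lem:trace}, $\theta_{j,n}=\max_{\tau\in\mathcal B_{j,n}}\|T(f_\tau)-b\|$ tends to zero for each $j$.

Choose $\theta_n^*\to0$ so that, for each $j$, it eventually exceeds $\theta_{j,n}$. Enlarge finitely many terms so that $\mathcal A_n$ is never empty. If $\theta_n\ge\theta^*_n$, then for each $j$ we eventually have $\mathcal B_{j,n}\subset\mathcal A_n$. This gives the lower bound in (b) at each $g_j$, and by density at every $g$.

The rest is routine. By (b), $\Ent$ is upper semicontinuous on the compact set $AF(R,b)$, so $I_b$ has compact sublevel sets. Also by (b), for any open set $A$,
\[
\liminf_n v_n^{-1}\log\#\{\tau\in\mathcal A_n:f_\tau\in A\}\ge\sup_{A\cap AF(R,b)}\Ent.
\]
For closed $A$, cover $A\cap AF(R,b)$ by finitely many balls on which the upper bound in (b) holds up to $\epsilon$. By (a), for large $n$ these balls contain every $f_\tau\in A$ with $\tau\in\mathcal A_n$. This gives the reverse inequality for the $\limsup$. Taking $A$ to be the whole space shows that $v_n^{-1}\log|\mathcal A_n|\to C_b$. Dividing the counts by $|\mathcal A_n|$ gives the LDP.
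\end{proof}

\section{Strict concavity and the limit shape}\label{sec:strict}

In this section we prove Corollary~\ref{cor:shape}. The ideas come from \cite[Sections 4, 6 and 7.6]{CSW}. We include the argument to show that Corollary~\ref{cor:cube} is the only patching it requires.

\subsection{Velocities of paths}

The union of two tilings $\tau_1,\tau_2$ of $\Z^3$ consists of doubled edges, cycles and bi-infinite paths. For even $x$, let $J(x)$ be the $\tau_2$-partner of the $\tau_1$-partner of $x$. Call the pair \emph{regular} if, for every even $x$, the \emph{velocity}
\[
V(x)=\lim_{k\to\pm\infty}\frac{J^k(x)-x}k
\]
exists and is the same in both directions.

Let $\nu$ be an invariant law for the pair, with marginals $\nu_1,\nu_2$. Since $J$ is a translation-covariant bijection of the even vertices, moving the origin to $J(0)$ is an invertible map that preserves $\nu$. By the ergodic theorem, the pair is almost surely regular, and
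\begin{equation}\label{eq:velocity}
\E V(0)=\E J(0)=s(\nu_1)-s(\nu_2).
\end{equation}

Fix $a\in\R^3$, and let $m$ be the maximum of $h(\mu)-a\cdot s(\mu)$ over invariant $\mu$. Call $\mu$ \emph{optimal} if it attains $m$. Call a pair law $\nu$ optimal if $h(\nu)-a\cdot(s(\nu_1)+s(\nu_2))$ attains its maximum, which is $2m$. Almost every ergodic component of an optimal law is optimal. The marginals of an optimal pair law are optimal, because $h(\nu)\le h(\nu_1)+h(\nu_2)$.

\begin{lemma}\label{lem:swap}
Let $\mu_1,\mu_2$ be ergodic and optimal, with mean currents $t_1\ne t_2$. There is an ergodic optimal pair law $\nu$ whose marginals both have mean current $(t_1+t_2)/2$, and under which $V(0)\ne0$ with positive probability.
\end{lemma}

\begin{proof}
Start with an optimal ergodic component of $\mu_1\otimes\mu_2$ whose marginals are $\mu_1,\mu_2$. On each infinite path independently, exchange the two tilings with probability $\frac12$. An exchange changes the sign of $V$ on that path.

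In a box of side $L$, either pair determines the other up to $O(L^2)$ binary choices. So the specific entropy is unchanged. The fields $F(\tau_1)+F(\tau_2)$ and $|V|$ are unchanged too. Hence almost every ergodic component $\nu$ of the new law is optimal and satisfies $s(\nu_1)+s(\nu_2)=t_1+t_2$. By \eqref{eq:velocity} for the original pair, it also satisfies $\E_\nu|V(0)|\ge|t_1-t_2|>0$.

Given the original pair, the sum of the new velocities over the even vertices of $[1,L]^3$ is a sum of independent centered terms, one for each path. If $\gamma$ denotes the path through the origin, the second moment of this sum is at most a constant times
\[
L^3\,\E\big[\one_{V(0)\ne0}\,|\gamma\cap[-L,L]^3|\big].
\]
A path of nonzero velocity has $O(L)$ vertices in $[-L,L]^3$, so this is $o(L^6)$ by bounded convergence. Thus $\E_\nu V(0)=0$ for almost every component, and \eqref{eq:velocity} gives $s(\nu_1)=s(\nu_2)$.
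\end{proof}

We now use the Lanford--Ruelle theorem: on a subshift of finite type, an invariant measure that maximizes entropy plus the mean of a local function is a Gibbs measure \cite{LR,Mey}. Under an optimal pair law, every way of completing the configuration inside a box therefore has positive conditional probability. In particular, almost surely every finite modification of the pair is regular.

\begin{lemma}\label{lem:slow}
Let $\nu$ be an ergodic optimal pair law whose marginals have the same mean current $t\in\Int\Oc$. Then $V(0)=0$ almost surely.
\end{lemma}

\begin{proof}
Suppose that some coordinate of $V(0)$, say the first, is nonzero with positive probability. Call a path \emph{fast} if the first coordinate of its velocity is nonzero. In a regular pair, a fast path visits each plane $\{x_1=j\}$ and has a last visit there. Let $\rho>0$ be the expected density, in the plane $\{x_1=0\}$, of the last visits of fast paths.

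In the box $\{0,\dots,L-1\}^3$, with $L$ even, rearrange the dominoes of $\tau_1$ that lie inside the box so as to agree with $\tau_2$ at as many vertices as possible. We claim that the expected number of disagreements is $o(L^3)$. Indeed, $r_e=(t\cdot\vec e)_++\frac16(1-|t|_1)$ is a positive perfect fractional matching with $F(r)=t$. By the ergodic theorem, with probability tending to $1$ we can apply Corollary~\ref{cor:cube} to $p=\tau_1$ and $q=(1-\epsilon)\tau_2+\epsilon r$. Rounding by Theorem~\ref{thm:birkhoff} leaves $O(\epsilon L^3)$ disagreements, and $\epsilon$ is arbitrary.

We can therefore fix $L$ and a plane $P=\{x_1=j\}$, with $0\le j<L$, on which the expected number of disagreements in the box is at most $\rho L^2/2$. Make the same rearrangement in each of the $k^2$ boxes that form
\[
B=\{0,\dots,L-1\}\times\{0,\dots,kL-1\}^2.
\]
Let $N$ be the number of fast paths of the original pair that meet $B$, so that $\E N\ge\rho k^2L^2$. These paths correspond bijectively to the fast forward rays that leave $B$ for good, and the rearrangement does not touch such rays. The modified pair is regular, so it also has $N$ fast paths meeting $B$, and each of them meets $P$.

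A path that meets $P\cap B$ does so at a disagreement. The expected number of such paths is at most $\rho k^2L^2/2$.

Each remaining path contains a minimal segment from $B$ to $P$. This segment starts at a boundary vertex $x$ of $B$, uses only unmodified edges, and ends in $P\setminus B$. So the original path through $x$, followed in one of its two directions, first meets $P$ outside $B$. The probability that such a first meeting exists and occurs at distance more than $D$ from $x$ tends to zero as $D\to\infty$, uniformly in $x$ and $k$ by invariance. For fixed $D$, only $O(k)$ vertices of $B$ are within distance $D$ of $P\setminus B$. Hence the expected number of remaining paths is $o(k^2)$.

Altogether $\rho k^2L^2\le\rho k^2L^2/2+o(k^2)$, which is false for large $k$.
\end{proof}

\subsection{Strict concavity of ent}

\begin{thm}\label{thm:strict}
If $s_1\ne s_2$ lie in $\Oc$ and $s=(s_1+s_2)/2\notin\mathcal E$, then $2\ent(s)>\ent(s_1)+\ent(s_2)$.
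\end{thm}

\begin{proof}
First let $s\in\Int\Oc$, and suppose that equality holds. Take $a$ to be a supergradient of $\ent$ at $s$. Then every point of $[s_1,s_2]$ is the mean current of an optimal measure. Let $M$ be the set of mean currents of ergodic optimal measures. By Lemma~\ref{lem:swap}, $M$ is closed under taking midpoints, so its closure is convex. By the ergodic decomposition, this closure contains $[s_1,s_2]$. Hence $M$ contains two distinct points of $\Int\Oc$. Applying Lemma~\ref{lem:swap} to them contradicts Lemma~\ref{lem:slow}.

Now let $s$ lie in the open face $\{s^{(1)}+s^{(2)}+s^{(3)}=1,\ s^{(i)}>0\}$, where $s^{(i)}$ are the coordinates; the other faces are symmetric. A measure with mean current in the closure of this face uses only the three positive directions. Its samples therefore split into tilings of the slabs $\{x_1+x_2+x_3\in\{2k,2k+1\}\}$, each of which is a honeycomb lattice. By subadditivity, the specific entropy is at most that of one slab, and independent slabs give equality.

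So on the closed face, $\ent$ is the maximal specific entropy of lozenge tilings with the given densities. By \cite{CKP,She}, this is a positive constant times
\begin{equation}\label{eq:loz}
\sum_{i=1}^3\mathcal L(\pi s^{(i)}),\qquad\mathcal L(\theta)=-\int_0^\theta\log(2\sin x)\,dx,
\end{equation}
and it is strictly concave on the open face. This proves the remaining case.
\end{proof}

\subsection{Uniqueness of the maximizer}

The last step is the perturbation argument of Gorin \cite[Proposition 7.10]{Gor}, as adapted in \cite{CSW}.

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Let $s$ lie in an open edge of $\Oc$, say with $s^{(3)}=0$, and let $t\in\Oc\setminus\mathcal E$. Then $t$ is a convex combination of points of $\Oc$ that gives positive weight to one of $(0,0,\pm1)$. By \eqref{eq:loz}, $\ent(s)=0$, and the slope of $\ent$ at $s$ toward either of these vertices is $+\infty$. Since $\ent$ is concave and nonnegative, its slope toward $t$ is also $+\infty$.

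A maximizer $f$ exists because $\Ent$ is upper semicontinuous. To see the latter without extendability, note that $\ent$ is an infimum of affine functions, so $\int_R\ent(g)$ is an infimum of weakly continuous affine functionals of $g$. Averaging countably many of the flows in the definition of semi-flexibility gives $g^*\in AF(R,b)$ that avoids $\mathcal E$ almost everywhere. The quotients
\[
\epsilon^{-1}\big[\ent(f+\epsilon(g^*-f))-\ent(f)\big]
\]
are at least $-\log6$ and increase as $\epsilon\downarrow0$. They tend to $+\infty$ almost everywhere on the set where $f$ lies in an open edge. Their integrals are at most zero because $f$ is a maximizer. By monotone convergence, $f$ avoids the open edges almost everywhere.

If $f_1,f_2$ are maximizers, then so is $(f_1+f_2)/2$. Where $f_1\ne f_2$, this average is not a vertex of $\Oc$, so almost everywhere on that set it lies outside $\mathcal E$. Theorem~\ref{thm:strict} then forces $f_1=f_2$ almost everywhere.

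Finally, $I_b$ has compact sublevel sets and vanishes only at $f_{\max}$. So its infimum over the closed set $\{f:\|f-f_{\max}\|\ge\epsilon\}$ is positive, and the upper bound in the LDP gives the exponential decay.
\end{proof}

\end{document}
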